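# Dense bifocal homoclinic orbits, robust cycles and hyperchaos in unfoldings of nilpotent singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barrientos, Ibáñez and Rodríguez proved that every generic unfolding of the nilpotent singularity of codimension four in $\mathbb R^4$ has a hypersurface of bifocal homoclinic orbits. We prove that such hypersurfaces are dense in an open cone of parameters. Every vector field in the cone has a $C^1$-robust heterodimensional cycle, a $C^1$-robust cycle through the bifocus, and a $C^1$-robust homoclinic tangency. Strange attractors occur densely in the cone, and infinitely many sinks occur generically. The same holds in every dimension $n\ge4$. In large dimension we also obtain open cones of parameters with attracting sets having arbitrarily many positive Lyapunov exponents.

## 1. Introduction

By [DIR, Lemma 2.1], a generic unfolding $X_\mu$ of the nilpotent singularity of codimension $n$ in $\mathbb R^n$ can be written as

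$$\dot x_j=x_{j+1}\ \ (j<n),\qquad \dot x_n=\mu_1+\sum_{j=2}^n\mu_jx_j+x_1^2+h(x,\mu),\tag{1}$$

where $h$ is $C^\infty$ and $h$, $D_xh$, $\partial^2_{x_1}h$ vanish at $x=0$. We call any family (1) a *generic unfolding*. Nothing else is assumed about $h$.

### Previous results

Shilnikov homoclinic orbits, and with them Hénon-like strange attractors, occur in generic unfoldings for $n=3$ [IR] and hence for larger $n$ [DIR]. For $n=4$, Theorem B of [BIR1] gives a hypersurface of homoclinic orbits to a *bifocus*, a saddle equilibrium with two pairs of non-real eigenvalues. Multi-pulse orbits of the Hamiltonian limit equation are studied in [BCT], and the limit family is explored numerically in [CDI].

More is known when arbitrary perturbations of a bifocal orbit are allowed. Homoclinic tangencies are then dense [OS]. Strange attractors appear under an additional hypothesis [Rs]. Robust heterodimensional cycles and robust tangencies can be created near a non-degenerate Hamiltonian bifocal orbit [BIR2]. These results do not place the phenomena inside a given finite-parameter family such as (1). The finite-parameter theorem of [LT] starts from an existing heterodimensional cycle.

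The paper [BIR1] also suggests that attractors with several positive Lyapunov exponents could appear as the dimension grows. The survey [Rz] presents two-dimensional attractors near singularities as a possible scenario.

### New results

Put $\Delta_\varepsilon\nu=(\varepsilon^{2n}\nu_1,\varepsilon^{n-1}\nu_2,\dots,\varepsilon\nu_n)$. For a nonempty bounded open set $V\subset\mathbb R^n$, the *cone*
$$U(V,\varepsilon_0)=\{\Delta_\varepsilon\nu:\nu\in V,\ 0<\varepsilon<\varepsilon_0\}$$
is open and accumulates on $\mu=0$.

**Theorem 1.** *For every $n\ge4$ there is a set $V$ with the following property. For every generic unfolding there is $\varepsilon_0>0$ such that, for $\mu\in U=U(V,\varepsilon_0)$, the field $X_\mu$ has a hyperbolic equilibrium $O$ whose leading stable and leading unstable eigenvalues are non-real, and:*

**(a)** *Every nonempty open subset of $U$ contains a piece of hypersurface on which $O$ has a non-degenerate homoclinic orbit.*

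**(b)** *For every $\mu\in U$ there are a suspended horseshoe $\Lambda$ with one-dimensional unstable bundle and a hyperbolic periodic orbit $Q$ with two unstable multipliers such that:*

- *$W^u(\Lambda)$ meets both $W^s(Q)$ and $W^s(O)$;*
- *$W^s(\Lambda)$ meets both $W^u(Q)$ and $W^u(O)$;*
- *$\Lambda$ has a homoclinic tangency.*

*These properties hold for the continuations of $\Lambda,Q,O$ under every sufficiently $C^1$-small perturbation of $X_\mu$.*

**(c)** *Every nonempty open subset of $U$ contains an arc on which a positive-measure set of parameters has Hénon-like strange attractors. For a residual set of $\mu\in U$, there are infinitely many attracting periodic orbits.*

Part (a) replaces the hypersurface of [BIR1, Theorem B] by hypersurfaces that are dense in an open set. Part (b) places the phenomena of [BIR2] inside every generic unfolding. Dimension four is the smallest in which either statement is possible.

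Say that a flow $\varphi_t$ has property $(H_k)$ if it has a nonempty compact attracting set $\mathcal A$ such that, for some $c>0$, the cocycle $e^{-ct}D\varphi_t$ is uniformly hyperbolic over $\mathcal A$ with a $k$-dimensional unstable bundle. Every ergodic measure on $\mathcal A$ then has at least $k$ positive Lyapunov exponents. The unstable cone field extends to a neighbourhood, so every orbit in the open basin of $\mathcal A$ expands a $k$-dimensional subspace exponentially.

**Theorem 2.** *For every $k\ge1$ there is $n_k$ such that for each $n\ge n_k$ there is a set $V$ with the following property. For every generic unfolding there is $\varepsilon_0>0$ such that $X_\mu$ has $(H_k)$ for all $\mu\in U(V,\varepsilon_0)$.*

We do not claim that $\mathcal A$ is transitive, and our $n_k$ is large.

The main new step for Theorem 1 is a renormalisation of the return map, inside the family, to an explicit one-dimensional correspondence (§4). We combine it with Shilnikov's boundary value problem and with the blender and folding mechanisms of Bonatti and Díaz [BD1, BD2]. Theorem 2 is in the spirit of the realisation method of [P, KV].

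## 2. Preliminaries

Vector fields are considered on large compact sets. We fix a large integer $r$, and "smooth" means $C^R$ with $R$ finite and sufficiently large compared with $r$.

**Rescaling.** As in [BIR1], put $\mu=\Delta_\varepsilon\nu$ and $x_j=\varepsilon^{n+j-1}y_j$, and multiply time by $\varepsilon$. Then (1) becomes an $O(\varepsilon)$ perturbation, in $C^R$ jointly in $(y,\nu)$, of the *limit family*
$$y^{(n)}=\nu_1+\nu_2y'+\dots+\nu_ny^{(n-1)}+y^2 .$$
Let $D=d/dt$, and let $P(s)=s^n+\sum_{j<n}p_js^j$ be a real polynomial. The substitution $y=u-p_0/2$ turns
$$P(D)u=u^2\tag{2}$$
into the limit equation with $\nu_1=-p_0^2/4$ and $\nu_{j+1}=-p_j$ for $j\ge1$. A non-monic $P$ reduces to this case by scaling $u$.

**Slow manifolds** [F]. Consider $\dot x=f(x,w)$, $\delta\dot w=g(x,w)$. Suppose that, for $x$ near a compact set, $g$ vanishes on a graph $w=w_0(x)$ along which $D_wg$ has its spectrum in the open left half-plane. For small $\delta>0$ there is an exponentially attracting, locally invariant graph that is $C^R$-close to $w_0$, jointly in any parameters. For fixed $\delta$, it persists and varies continuously in $C^l$ under $C^l$-small perturbations, for $1\le l\le R$.

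## 3. The return map near a bifocal orbit

Consider a smooth family of fields in $\mathbb R^4$, with parameter $\nu$ and a bifocus $O$. Write its eigenvalues as $\lambda_u$, $-\lambda_s$ and their conjugates, where $\lambda_{u,s}=\rho_{u,s}+i\omega_{u,s}$ and $\rho_{u,s},\omega_{u,s}>0$. Put $\vartheta=\omega_s/\omega_u$. Suppose that at $\nu_0$ there is a *non-degenerate* homoclinic orbit: along it, the tangent spaces of $W^s(O)$ and $W^u(O)$ share only the flow direction.

On a small cross-section $\Sigma$ to this orbit, take coordinates $(x,y,z)$ in which the local traces of $W^s(O)$ and $W^u(O)$ are graphs $(x,y)=\gamma_O(z)$ and $(x,z)=\sigma_O(y)$ with small slopes. The projections of two such graphs $\gamma,\sigma$ to the $(y,z)$-plane cross once. At the crossing point define
$$d(\sigma,\gamma)=\sigma^x(y)-\gamma^x(z).$$
The *splitting function* is $\xi(\nu)=d(\sigma_O,\gamma_O)$. Subtracting $\gamma_O(z)$ from $(x,y)$, and then a function of $y$ from $(x,z)$, gives coordinates in which the traces are
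$$W^s(O)=\{x=y=0\},\qquad W^u(O)=\{x=\xi,\ z=0\}.\tag{3}$$
Let $F(x,y,z)=(\bar x,\bar y,\bar z)$ be the first return map.

**Lemma 3.** *For $\nu$ near $\nu_0$, an open part of the domain of $F$ has a chart $(T,z,\bar y)$. Here $T$ is the return time up to an additive constant and takes all large values, while $z,\bar y$ range over a fixed neighbourhood of $0$. In this chart $(x,y,\bar x-\xi,\bar z)=(f_1,f_2,f_3,f_4)$, where for some $\kappa>0$*
$$(f_1,f_2)=L_u(z,\nu)\big[e^{-\lambda_uT}\hat w(\bar y,\nu)\big]+O(e^{-(\rho_u+\kappa)T}),$$
$$(f_3,f_4)=L_s(\bar y,\nu)\big[e^{-\lambda_sT}\hat v(z,\nu)\big]+O(e^{-(\rho_s+\kappa)T}).$$
*The maps $L_{u,s}:\mathbb C\to\mathbb R^2$ are real-linear isomorphisms, $\hat v\ne0$, and $\lambda_u\hat w$, $\partial_{\bar y}\hat w$ are independent over $\mathbb R$. The error bounds hold for all derivatives of order at most $r$ in $(T,z,\bar y,\nu)$.*

*Proof.* The Ovsyannikov–Shilnikov normal form [SSTC, Appendix A] gives smooth coordinates $(v,w)\in\mathbb C^2$ near $O$ in which
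$$\dot v=-\lambda_sv+M_s(v,w,\nu)v,\qquad \dot w=\lambda_uw+M_u(v,w,\nu)w .$$
The real $2\times2$ matrices $M_{s,u}$ vanish both on $v=0$ and on $w=0$. The nonlinear terms are therefore trilinear in $(v,v,w)$ and $(v,w,w)$ respectively, with smooth coefficients.

Prescribe $v(0)=v_0$ and $w(T)=w_1$. For $0\le\theta\le1$ write
$$v(T\theta)=e^{-\lambda_sT\theta}\mathsf v(\theta),\qquad w(T\theta)=e^{-\lambda_uT(1-\theta)}\mathsf w(\theta).$$
Variation of constants gives an equation $(\mathsf v,\mathsf w)=(v_0,w_1)+\mathcal N(\mathsf v,\mathsf w,T,\nu)$ on a ball of $C([0,1],\mathbb C^2)$. By trilinearity, the integrands in $\mathcal N$ and their derivatives up to order $r$ are bounded by
$$CT^{r+1}e^{-\rho_sT\theta-\rho_uT(1-\theta)} .$$
Thus $\mathcal N$ is exponentially small in $C^r$. The contraction principle gives, with derivatives,
$$v(T)=e^{-\lambda_sT}\big(v_0+O(e^{-\kappa T})\big),\qquad w(0)=e^{-\lambda_uT}\big(w_1+O(e^{-\kappa T})\big).\tag{4}$$

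Flow $\Sigma$ forward for a fixed time into this chart, and call the image point $(v_0,w(0))$. Since $\Sigma$ is transverse to $W^s(O)$, the pair $(w(0),z)$ is a coordinate system on $\Sigma$. By (3),
$$(x,y)=L_uw(0)+O(|w(0)|^2),\qquad v_0=\hat v(z,\nu)+O(|w(0)|).$$
Flowing $\Sigma$ backward gives in the same way
$$(\bar x-\xi,\bar z)=L_sv(T)+O(|v(T)|^2),\qquad w_1=\hat w(\bar y,\nu)+O(|v(T)|).$$
Substitute $v_0,w_1$ into (4) and solve for $(v(T),w(0))$ by contraction. This gives the formulas, after decreasing $\kappa$ to absorb powers of $T$.

The quantities $T,z,\bar y$ are smooth functions of the initial point, so they form a chart. Finally, $\bar y\mapsto(0,\hat w)$ is a curve in $W^u(O)$ transverse to the flow $\dot w=\lambda_uw$. This gives the independence. ∎

In particular, the leading terms of $f_1$ and $f_3$ are
$$\operatorname{Re}(Ae^{-\lambda_uT})\quad\text{and}\quad\operatorname{Re}(Be^{-\lambda_sT}),\tag{5}$$
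where $A,B$ are smooth nonvanishing complex functions of $(z,\bar y,\nu)$.

We use the following theorem of Mora and Viana [MV, V]. Let a family of embeddings of a box be sufficiently $C^r$-close, jointly in the variables and the parameter $a\in[1,3]$, to
$$(s,\mathbf y)\mapsto(1-as^2,0).\tag{6}$$
Then it has Hénon-like strange attractors for a positive-measure set of values of $a$.

**Lemma 4.** *Suppose that $\nu\in\mathbb R^2$, that $\rho_s>\rho_u$ at $\nu_0$, and that $(\xi,\vartheta)$ are coordinates near $\nu_0$. Then there are arcs converging to $\nu_0$, each with a positive-measure set of parameters having Hénon-like strange attractors. Each arc also contains a parameter with a hyperbolic attracting periodic orbit, and the distances from these orbits to $O$ tend to zero.*

*Proof.* We first find fixed points of $F$ at which $\partial_Tf_1=\partial_Tf_3=0$. The fixed point equations are
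$$\bar y=f_2,\qquad z=f_4,\qquad \xi=f_1-f_3 .$$
By contraction they determine $(\bar y,z,\xi)$ as continuous functions of $(T,\vartheta)$, exponentially small in $T$.

Replace $(T,\vartheta)$ by $\theta_u=T\,\omega_u|_{\xi=0}$ and $\theta_s=\vartheta\theta_u$. Let $\vartheta_0=\vartheta(\nu_0)$. As $T\to\infty$ and $\vartheta\to\vartheta_0$,
$$e^{\rho_uT}\partial_Tf_1=\operatorname{Re}(c_ue^{-i\theta_u})+o(1),\qquad e^{\rho_sT}\partial_Tf_3=\operatorname{Re}(c_se^{-i\theta_s})+o(1),$$
with constants $c_u,c_s\ne0$. The common zeros of the leading terms form a translate of $\pi\mathbb Z^2$. This set contains a sequence with $\theta_u\to+\infty$ and $\theta_s/\theta_u\to\vartheta_0$. The Poincaré–Miranda theorem, applied on small squares of fixed size around these zeros, gives the required fixed points $(T_*,z_*,y_*)$. They satisfy $T_*\to\infty$, and their parameters $(\xi_*,\vartheta_*)$ tend to $\nu_0$.

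In the chart of Lemma 3, the map $F:(T,z,\bar y)\mapsto(T',z',\bar y')$ is defined by
$$z'=f_4(T,z,\bar y),\quad f_2(T',z',\bar y')=\bar y,\quad f_1(T',z',\bar y')=\xi+f_3(T,z,\bar y).$$
Put $\delta=e^{-\rho_uT_*}$, keep $\vartheta=\vartheta_*$, and substitute
$$T=T_*+\delta\tau,\quad z=z_*+\delta^2\zeta,\quad \bar y=y_*+\delta^2q,\quad \xi=\xi_*+\delta^3M .$$
The derivatives of $f_1,f_2$ are $O(\delta)$, with an extra factor $T_*$ for each $\xi$-derivative. Those of $f_3,f_4$ are $o(\delta)$, since $\rho_s>\rho_u$. Divide the three equations by $\delta^2,\delta^2,\delta^3$. Along a subsequence they converge, in $C^r$ on compact sets, to
$$\zeta'=0,\qquad A_1\tau'=q,\qquad A_2\tau'^2+A_3q'+A_4\zeta'=M .$$

The matrix $\delta^{-1}\partial(f_1,f_2)/\partial(T,\bar y)$ is uniformly invertible by Lemma 3. Its entry $\delta^{-1}\partial_Tf_1$ vanishes at the fixed point, so $A_1A_3\neq0$. Also $A_2\ne0$, because the critical points of a damped sinusoid are non-degenerate.

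The rescaled map therefore converges to
$$(\tau,\zeta,q)\mapsto\big(q/A_1,\ 0,\ (M-A_2q^2/A_1^2)/A_3\big).$$
Put $q=Ms/A_3$ and $a=A_2M/(A_1A_3)^2$, and multiply $\tau$ by a factor tending to zero sufficiently slowly. The limit becomes (6), which gives the strange attractors. At $a=1$, the map (6) has a superattracting 2-cycle, which persists. The corresponding orbits come arbitrarily close to $O$ because $T_*\to\infty$. ∎

## 4. Renormalisation in the limit family

Consider the following case of (2):
$$\chi(D)u=u^2,\qquad \chi(s)=s^4-bs^3-ps^2-as+1.\tag{7}$$
Let $O$ be the origin. The function
$$H=u'u'''-\tfrac12u''^2-\tfrac p2u'^2+\tfrac12u^2-\tfrac13u^3$$
satisfies $\dot H=u'(au'+bu''')$, and its only critical points are the equilibria.

For $a=b=0$ and $p=2$, there is a homoclinic orbit along which $W^s(O)$ and $W^u(O)$ meet transversally inside $\{H=0\}$ [AT, BCT]; see also [BIR1, §4]. It persists for $p=2\cos2\phi$ with $\phi>0$ small. Call the resulting solution $u_0$. The origin is now a bifocus, with
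$$\lambda_u=\lambda_s=\lambda:=e^{i\phi}=\rho+i\omega .$$
Fix such a $\phi$ with $e^{2\pi\tan2\phi}<2$, and apply §3 with parameters $(a,b)$ near $0$.

### 4.1. Three computations

*Energy.* At $a=b=0$ both curves (3) lie in $\{H=0\}$. We may therefore scale $x$ so that $d(H|_\Sigma)=dx$ at the homoclinic point. Conservation of $H$ at $z=\bar y=0$ gives $f_1-f_3=O(e^{-2\rho T})$. Hence in (5)
$$A(0,0,0)=B(0,0,0)=:A_0 .\tag{8}$$

*Splitting.* Integrate $\dot H$ along the backward orbit of $(\xi,0,0)$ and the forward orbit of $(0,0,0)$. Both decay exponentially, uniformly in the parameters. Integration by parts gives
$$\xi=a\int u_0'^2-b\int u_0''^2+o(|a|+|b|).$$
Thus $(\xi,b)$ are coordinates on the parameter plane. Along $\xi=0$ we have $da/db=e_0>0$ at the origin, where $e_0=\int u_0''^2/\int u_0'^2$.

*Eigenvalues.* At $s=\pm\lambda$ we have $\chi'(s)=4is\sin2\phi$. Both roots therefore vary by $ds=(\lambda^2db+da)/(4i\sin2\phi)$. Adding these two variations, we get along $\xi=0$
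$$\lambda_u-\lambda_s=(\tfrac12-i\Omega)\,b+O(b^2),\qquad \Omega=\frac{e_0+\cos2\phi}{2\sin2\phi}.\tag{9}$$
By the choice of $\phi$, the number $K_0=e^{\pi/\Omega}$ lies in $(1,2)$.

### 4.2. The limit correspondence

Put
$$K(\beta)=e^{(1/2-i\Omega)\beta},\qquad g(t)=\operatorname{Re}e^{-\lambda t},\qquad h_\beta(t)=\operatorname{Re}\big(K(\beta)e^{-\lambda t}\big).$$
The return map will converge to the correspondence $g(t)\mapsto m+h_\beta(t)$. We now choose $(m,\beta)$ so that it has two expanding branches and a fixed critical point.

Take disjoint closed intervals $I_1,I_2$ around the zeros $t_1=\pi/(2\omega)$ and $t_2=-t_1$ of $g$, on which $g'\ne0$. Take a closed interval $J$ centred at $0$ and contained in the interior of both $g(I_i)$. For $(m,\beta)$ near $(0,2\pi/\Omega)$, the maps
$$\psi_i(\bar x)=g\circ(h_\beta|_{I_i})^{-1}(\bar x-m)$$
are $C^1$-close on $J$ to $\bar x/K_0$. Hence, for a constant $\theta<1$,
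$$\psi_i(J)\subset\operatorname{int}J,\qquad \tfrac12<\psi_i'<\theta .$$
Let $x_i$ be the fixed point of $\psi_i$.

Fix $\beta_*$ slightly below $2\pi/\Omega$, so that $\operatorname{Im}K(\beta_*)>0$. From now on $h$ denotes $h_{\beta_*}$. Then $h(t_1)>0>h(t_2)$. For $m=0$ this gives $\psi_1(0)<0<\psi_2(0)$, and so $x_1<0<x_2$.

Choose a large local minimum point $t_*$ of $h$. Since $K(\beta_*)$ is not real, $g'(t_*)\neq0$. Put $x_*=g(t_*)$ and $m_*=g(t_*)-h(t_*)$. Both are as small as we wish. Fix $t_*$ so that, for $m=m_*$, the bounds on $\psi_i$ still hold and
$$0,\ m_*,\ x_*\in(x_1,x_2).\tag{10}$$
From now on $\psi_i$ and $x_i$ refer to $(m_*,\beta_*)$. Since $\psi_i'>1/2$,
$$\psi_2(x_1)<\tfrac12(x_1+x_2)<\psi_1(x_2).\tag{11}$$

Choose a small closed interval $I_*$ around $t_*$ on which $|h'|<|g'|/2$ and $h$ attains its minimum only at $t_*$. We may take $J_*=g(I_*)$ centred at $x_*$ and contained in $(x_1,x_2)$. Finally, fix a compact interval $I$ containing $I_1,I_2,I_*$ in its interior.

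**Definition.** A vector field with a hyperbolic equilibrium $O$ is an *$\eta$-model* if it has a cross-section with coordinates $(x,y,z)$ such that:

- Part of the domain of the return map has a chart $(t,z,\bar y)\in I\times[-2,2]^2$, in which $(x,y,\bar x,\bar z)$ is within $\eta$ in $C^1$ of $(g(t),0,m_*+h(t),0)$.
- $W^s(O)$ and $W^u(O)$ contain graphs $(x,y)=\gamma_O(z)$ and $(x,z)=\sigma_O(y)$ over $[-1,1]$, within $\eta$ in $C^1$ of $(0,0)$ and $(m_*,0)$ respectively.

**Proposition 5.** *For every $\eta>0$ there is a closed disc $\mathcal D$ in the $(a,b)$-plane, with coordinates $(m,\beta)$, such that the family (7) over $\mathcal D$, and every smooth family sufficiently $C^2$-close to it, has the following properties.*

1. *Each member, and each field sufficiently $C^1$-close to a member, is an $\eta$-model.*
2. *The $m$-derivatives of $(x,y,\bar x,\bar z)$, $\gamma_O$ and $\sigma_O$ are within $\eta$ of $(0,0,1,0)$, $(0,0)$ and $(1,0)$. Their $\beta$-derivatives are bounded independently of $\eta$.*
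3. *$O$ is a bifocus with $\rho_u>\rho_s$ and $|\partial_m\vartheta|<\eta|\partial_\beta\vartheta|$.*

*Proof.* A superscript $0$ denotes evaluation at $(\xi,b)=(0,b)$. For a large integer $N$ set
$$b=\frac{\omega\beta}{2\pi N},\qquad T_N=\frac{2\pi N+\arg A_0}{\omega_u^0},\qquad \delta_N=A_0e^{-\lambda_u^0T_N}>0,\qquad \xi=\delta_Nm .$$
The number $\delta_N$ is exponentially small in $N$. The derivatives $\partial_\beta T_N$ and $\partial_\beta\log\delta_N$ are bounded. By (9), $e^{(\lambda_u^0-\lambda_s^0)T_N}\to K(\beta)$ in $C^1$.

Put $T=T_N+t$, and take $(x/\delta_N,Ny,Nz)$ as new coordinates on $\Sigma$. By (8), $A/A_0$ and $B/A_0$ tend to $1$ in $C^1$ in the new variables. Replacing $\lambda_{u,s}$ by $\lambda_{u,s}^0$ in the exponentials makes an exponentially small relative error. The quantities $Nf_2$ and $Nf_4$ are exponentially small, with their derivatives. Lemma 3 therefore gives
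$$(x,y,\bar x,\bar z)\longrightarrow\big(g(t),\,0,\,m+h_\beta(t),\,0\big)$$
in $C^1$ on compact sets of $(t,z,\bar y,m,\beta)$. Moreover $\gamma_O=(0,0)$ and $\sigma_O=(m,0)$ exactly.

The trace of the linear part gives $\rho_u-\rho_s=b/2>0$. By (9), $\partial_\beta\vartheta\sim\Omega/(2\pi N)$, while $\partial_m\vartheta=O(\delta_N)$.

Fix $N$ large and take a small disc about $(m_*,\beta_*)$. This proves the estimates for (7). They involve only the eigenvalues, the local invariant manifolds of $O$, and return maps and return times along orbit segments of bounded length. Hence they persist under the stated perturbations. ∎

## 5. Dynamics of the model

In this section $\eta$ is small, norms are maximum norms, and the constants in $O(\eta)$ depend only on the choices in §4.2.

### 5.1. A horseshoe

Let $\mathcal B=J\times[-1,1]^2$. Since $h'\neq0$ on $I_i$, we can solve for $t\in I_i$ in terms of $(\bar x,\bar y,z)\in\mathcal B$. This gives two branches of $F$ with disjoint domains, written as
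$$(x,y,\bar z)=\Psi_i(\bar x,\bar y,z)=(\psi_i(\bar x),0,0)+O(\eta)\quad\text{in }C^1 .$$
Each $\Psi_i$ is a contraction of $\mathcal B$ into its interior. By contraction on $\mathcal B^{\mathbb Z}$, each sequence in $\{1,2\}^{\mathbb Z}$ is the itinerary of exactly one orbit.

Tangent vectors satisfy
$$\max(|\delta(x,y)|,|\delta\bar z|)\le\theta'\max(|\delta(\bar x,\bar y)|,|\delta z|)$$
for some $\theta'<1$. So $DF$ preserves and expands the cone $|\delta z|\le|\delta(x,y)|$, and $DF^{-1}$ preserves and expands the complementary cone. These orbits thus form a horseshoe $\Lambda$ with two-dimensional unstable bundle.

An *s-curve* is a 1-Lipschitz graph $(x,y)=\gamma(z)$ over $[-1,1]$ in $\mathcal B$. A *u-curve* is a $\frac14$-Lipschitz graph $(x,z)=\sigma(y)$ over $[-1,1]$ in $\mathcal B$. The preimage $G_i\gamma$ of an s-curve under branch $i$ is defined by
$$(G_i\gamma(z),\bar z)=\Psi_i(\gamma(\bar z),z).\tag{12}$$
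The last component determines $\bar z$ by contraction. The result is an s-curve with slope $O(\eta)$.

Let $\tilde\gamma$ be another s-curve, and put $\Delta=\tilde\gamma(\bar z)-\gamma(\bar z)$. The two values of $\bar z$ given by (12) differ by $O(\eta)|\Delta|$. Hence
$$G_i\tilde\gamma(z)-G_i\gamma(z)=(c\Delta^x,0)+O(\eta)|\Delta|,\qquad c\in[\tfrac12,\theta].\tag{13}$$
So the $G_i$ are contractions in the uniform metric. For $\mathbf i=i_1i_2\dots$, the limit
$$\gamma_{\mathbf i}=\lim_jG_{i_1}\cdots G_{i_j}\gamma$$
is independent of $\gamma$ and continuous in $\mathbf i$. It is the local stable manifold of $\Lambda$ with forward itinerary $\mathbf i$, so it is $C^1$.

Write $\gamma\preceq\tilde\gamma$ if $\tilde\gamma^x-\gamma^x\ge|\tilde\gamma^y-\gamma^y|$ everywhere. By (13), each $G_i$ preserves this order. Also
$$\gamma_{i^\infty}=(x_i,0)+O(\eta),\qquad \gamma_{li^\infty}=(\psi_l(x_i),0)+O(\eta).$$
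Therefore (11) gives
$$\gamma_{\mathbf w21^\infty}\preceq\gamma_{\mathbf w12^\infty}\quad\text{for every finite word }\mathbf w.\tag{14}$$

If $\gamma\preceq\tilde\gamma$ and $\sigma$ is a u-curve, then
$$d(\sigma,\tilde\gamma)\le d(\sigma,\gamma).\tag{15}$$
To see this, let $(y,z)$ and $(\tilde y,\tilde z)$ be the two crossing points, and put $e=\tilde\gamma^x(z)-\gamma^x(z)\ge0$. Then $|\tilde y-y|\le e+|\tilde z-z|$ and $|\tilde z-z|\le|\tilde y-y|/4$. So $|\tilde y-y|\le4e/3$ and $|\tilde z-z|\le e/3$. Consequently $d(\sigma,\tilde\gamma)-d(\sigma,\gamma)\le e/3-e+e/3\le0$.

The following form of the blender property gives both intersections and tangencies.

**Lemma 6.** *Let $\mathcal S$ be a compact family of u-curves, and put $E(\gamma)=\min_{\sigma\in\mathcal S}d(\sigma,\gamma)$. If $E(\gamma_{1^\infty})\ge0\ge E(\gamma_{2^\infty})$, then $E(\gamma_{\mathbf i})=0$ for some $\mathbf i$.*

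*Proof.* Call a word $\mathbf w$ good if $E(\gamma_{\mathbf w1^\infty})\ge0\ge E(\gamma_{\mathbf w2^\infty})$. The empty word is good. If $\mathbf w$ is good and $\mathbf w1$ is not, then $E(\gamma_{\mathbf w12^\infty})>0$. By (14) and (15), $E(\gamma_{\mathbf w21^\infty})>0$, so $\mathbf w2$ is good. Hence some infinite sequence $\mathbf i$ has only good prefixes. By continuity, $E(\gamma_{\mathbf i})=0$. ∎

### 5.2. Cycles and a tangency

**Proposition 7.** *For small $\eta$, the return map of every $\eta$-model has a saddle fixed point $Q$ with one unstable multiplier. All four intersections listed in Theorem 1(b) are nonempty, and $\Lambda$ has a homoclinic tangency.*

*Proof.* Near $I_*$, solve for $t$ in terms of $(x,\bar y,z)$. This gives
$$(\bar x,y,\bar z)=(f(x),0,0)+O(\eta)\quad\text{in }C^1,\qquad f=m_*+h\circ(g|_{I_*})^{-1}.$$
Since $f(x_*)=x_*$ and $|f'|<1/2$, this is a contraction of $J_*\times[-1,1]^2$ into its interior. The argument of §5.1 and the graph transform give a saddle $Q$. Its stable manifold contains a graph $y=O(\eta)$ over $(x,z)\in J_*\times[-1,1]$. Its unstable manifold contains a u-curve $\sigma_Q=(x_*,0)+O(\eta)$. Both estimates hold in $C^1$.

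Let $Q_1\in\Lambda$ be the fixed point of branch 1. In the same way, $W^u(Q_1)$ contains a graph $z=\zeta(x,y)$ over $J\times[-1,1]$ with $\|\zeta\|_{C^1}=O(\eta)$. This graph meets $W^s(Q)$ and $\gamma_O$ transversally.

By (10), Lemma 6 applies to $\mathcal S=\{\sigma_Q\}$ and to $\mathcal S=\{\sigma_O\}$. So $W^u(Q)$ and $W^u(O)$ meet $W^s(\Lambda)$.

For the tangency, let $t\in I_*$ and $|\bar y|\le1$. Solve $z=\zeta(x,y)$ for $z$ in the chart $(t,z,\bar y)$, and apply $F$. We obtain a surface $S\subset W^u(Q_1)$, parametrised by $(t,\bar y)$ and foliated by u-curves
$$\sigma_t=(m_*+h(t),0)+O(\eta).$$
The minimum of $m_*+h$ on $I_*$ is $x_*\in(x_1,x_2)$. Lemma 6 gives $\mathbf i$ with $\min_td(\sigma_t,\gamma_{\mathbf i})=0$. Since
$$d(\sigma_t,\gamma_{\mathbf i})=h(t)+\text{const}+O(\eta),$$
the minimum is attained at an interior point $t_0$ of $I_*$.

Let $c_1(t)\in\sigma_t$ and $c_2(t)\in\gamma_{\mathbf i}$ be the points over the crossing of the projections. These are $C^1$ curves, and $c_1-c_2=(d(\sigma_t,\gamma_{\mathbf i}),0,0)$. At $t_0$ we therefore have $c_1=c_2$ and $c_1'=c_2'$. This vector is nonzero because $t$ is a coordinate on $S$. Hence $\gamma_{\mathbf i}$ is tangent to $S$. ∎

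### 5.3. Density of homoclinic parameters

**Proposition 8.** *For small $\eta$, every family as in Proposition 5 has a non-degenerate homoclinic orbit to $O$ for a dense set of parameters in $\mathcal D$. At each of these parameters, the splitting function of the orbit and $\vartheta$ are local coordinates.*

*Proof.* Fix an interior parameter $(m_0,\beta_0)$. By Lemma 6 there is $\mathbf i$ with $d(\sigma_O,\gamma_{\mathbf i})=0$ at this parameter. For all parameters put
$$\gamma_j=G_{i_1}\cdots G_{i_j}\gamma_O\subset W^s(O),\qquad d_j=d(\sigma_O,\gamma_j).$$
Then $d_j(m_0,\beta_0)\to0$.

Property 2 of Proposition 5 gives $\partial_m\Psi_i=(-\psi_i',0,0)+O(\eta)$. Differentiating (12) yields
$$\partial_m(G_i\gamma)=\big(\psi_i'\cdot(\partial_m\gamma^x-1),\,0\big)+O(\eta)(1+|\partial_m\gamma|).$$
The bounds
$$-\frac2{1-\theta}\le\partial_m\gamma^x\le\frac14,\qquad|\partial_m\gamma^y|\le1$$
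hold for $\gamma_O$, and this formula shows that they are preserved by $G_1$ and $G_2$. Similarly,
$$\|\partial_\beta(G_i\gamma)\|\le(\theta+O(\eta))\|\partial_\beta\gamma\|+O(1).$$
Since $\sigma_O$ and $\gamma_j$ have slopes $O(\eta)$, we obtain
$$\partial_md_j\ge\tfrac34-O(\eta)\ge\tfrac12,\qquad|\partial_\beta d_j|\le C,$$
with $C$ independent of $j$ and $\eta$.

For large $j$, it follows that $d_j$ vanishes at a point $(m_j,\beta_0)$, with $m_j\to m_0$. There $\sigma_O$ meets $\gamma_j$, and their tangents are distinct. This is a non-degenerate homoclinic orbit with splitting function $d_j$. Finally, by property 3,
$$\Big|\det\frac{\partial(d_j,\vartheta)}{\partial(m,\beta)}\Big|\ge(\tfrac12-C\eta)\,|\partial_\beta\vartheta|>0 .\qquad∎$$

## 6. Proof of Theorem 1

Fix a small $\eta$ and the disc $\mathcal D$. Time reversal changes $(a,b)$ into $(-a,-b)$ in (7). Thus every family $C^2$-close to (7) over $-\mathcal D$ is the time reversal of a family covered by Proposition 5. The conclusions of Propositions 7 and 8 hold for it, with stable and unstable directions exchanged. Now $\Lambda$ has one unstable direction, $Q$ has two, and $\rho_s>\rho_u$. Hence Lemma 4 applies at each parameter given by Proposition 8.

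For $n>4$, consider
$$(1+\delta D)^{n-4}\chi(D)u=u^2,\qquad(a,b)\in-\mathcal D.$$
The variables $w_j=(1+\delta D)^{j-1}\chi(D)u$, for $1\le j\le n-4$, satisfy $\delta\dot w_j=w_{j+1}-w_j$, where $w_{n-3}=u^2$. The critical manifold $w_j=u^2$ is attracting and carries (7). Fix $\delta$ so small that the family on the slow manifold is as close to (7) as required.

By §2, for every $n\ge4$ we now have an embedded disc of parameters in the limit family. Let $V$ be a thin open tube, foliated by translates of its interior. Given a generic unfolding, take $\varepsilon_0$ small. For $0<\varepsilon<\varepsilon_0$ and $\nu\in V$, the rescaled field has an attracting invariant 4-manifold, depending smoothly on $\nu$. For $n=4$ this is the phase space itself. Along each translate of the disc, the restricted family is covered by the first paragraph.

Proposition 7 gives (b). Robustness follows because the 4-manifold persists under $C^1$ perturbations, and the reversed field on it remains an $\eta$-model.

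Proposition 8 gives (a). Indeed, for fixed $\varepsilon$ each $d_j$ is a smooth function of $\nu\in V$ with $\partial_md_j\ne0$, so its zero set is a hypersurface.

Lemma 4 gives the arcs in (c), since attractors in the 4-manifold also attract in $\mathbb R^n$. Let $U_l\subset U$ be the set of parameters having a hyperbolic attracting periodic orbit at distance less than $1/l$ from $O$. It is open, and it is dense by Lemma 4. Every parameter in the residual set $\bigcap_lU_l$ has infinitely many attracting periodic orbits. ∎

## 7. Proof of Theorem 2

The notation of this section is independent of §§3–6. We use two standard properties of $(H_k)$.

**Openness.** Attracting neighbourhoods and invariant cone fields persist, so $(H_k)$ is $C^1$-open. More generally, a flow has $(H_k)$ if, for some $T>0$, its time-$T$ map is sufficiently $C^1$-close near $\mathcal A$ to the time-one map of a flow with $(H_k)$. Indeed, the attracting set of that map is flow-invariant: its images under small times are invariant sets of the map in the same trapping neighbourhood.

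**Extension.** Property $(H_k)$ passes from an exponentially attracting invariant manifold to the ambient flow. It also passes from $\dot x=f(x)$ to any torus extension $\dot x=f(x)$, $\dot\theta=a(x)$. In both cases the derivative cocycle is block triangular, and the new diagonal block is uniformly contracting after multiplication by $e^{-ct}$.

It suffices to find one equation (2) with $(H_k)$. Multiplying $P$ by $(1+\delta s)^l$, as in §6, then gives all larger dimensions. Openness and §2 give $V$ and $\varepsilon_0$.

### Step 1. A polynomial system

Suspend a hyperbolic automorphism of $\mathbb T^{2k}$ with $k$ expanding eigenvalues. Embed the resulting closed manifold in the open positive orthant of a Euclidean space. Extend the vector field so that the manifold attracts exponentially. This field $W$ has $(H_k)$. Approximating each $W_j/x_j$ in $C^1$ by a polynomial $f_j$, we get a system $\dot x_j=x_jf_j(x)$ with $(H_k)$.

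Every polynomial can be computed by affine operations and squaring, since $4ab=(a+b)^2-(a-b)^2$. So there are finitely many quantities
$$s_i=\ell_i(x,w_1,\dots,w_{i-1}),\qquad w_i=s_i^2,$$
with $\ell_i$ affine, such that $f_j=\tilde\ell_j(x,w)$ with $\tilde\ell_j$ affine. Using $a^2=(a+C)^2-2Ca-C^2$, we arrange that all $s_i$ are positive near the attracting set. Consider
$$\dot x_j=x_j\tilde\ell_j,\qquad\delta\dot s_i=s_i(\ell_i-s_i),\qquad\delta\dot w_i=w_i(s_i^2-w_i).$$
Along the positive critical manifold, the fast linearisation is triangular with diagonal entries $-s_i,-w_i<0$. For small $\delta$ this system has $(H_k)$.

Rename all its variables $I_1,\dots,I_d$. There are disjoint *special pairs* of indices $(s,w)$ such that the system reads
$$\dot I_j=I_j\Big(a_j+\sum_lb_{jl}I_l+\sum_{(s,w)}\mathbf 1_{j=w}\,c_wI_s^2\Big),\tag{16}$$
with $b_{sw}=b_{ws}=0$ and $b_{ss}\ne0$ for each special pair. The attracting set lies in the open positive orthant.

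### Step 2. A system of interacting modes

Let $e_j$ be the standard basis of $\mathbb Z^d$. Let $\mathcal M^+$ consist of:

- all $e_j$;
- all $e_j+e_l$ with $j\le l$, except those for which $\{j,l\}$ is a special pair;
- $2e_s+e_w$ for each special pair.

Put $\mathcal M=\mathcal M^+\cup(-\mathcal M^+)$. A *mode system* is
$$\dot z_\alpha=\lambda_\alpha z_\alpha+r_\alpha N_\alpha,\qquad N_\alpha=\sum_{\substack{\beta,\gamma\in\mathcal M\\ \beta+\gamma=\alpha}}z_\beta z_\gamma\qquad(\alpha\in\mathcal M).\tag{17}$$
Here $z_\alpha,\lambda_\alpha,r_\alpha$ are complex and are conjugated when $\alpha$ changes sign. We show that some mode system has $(H_k)$.

Write $z_j=z_{e_j}$ and $I_j=|z_j|^2$. Take
$$\dot z_j=\tfrac12a_jz_j+r_jN_{e_j},\qquad \delta\dot z_\alpha=-z_\alpha+G_\alpha N_\alpha\quad\text{for the other }\alpha\in\mathcal M^+ .$$
Abbreviate $G_{jl}=G_{e_j+e_l}$. For a special pair, put $v=z_{2e_s}$, $y=z_{2e_s+e_w}$ and $G'_w=G_{2e_s+e_w}$. The definition of $\mathcal M$ gives
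$$N_{2e_s}=z_s^2+2y\bar z_w,\qquad N_{2e_s+e_w}=2vz_w .$$
For the remaining fast modes, $N_{e_j+e_l}$ is $2z_jz_l$ if $j\ne l$, and $z_j^2$ if $j=l$. Finally, $N_{e_j}=2\sum_lz_{e_j+e_l}\bar z_l$, summed over the modes present, with the extra term $2y\bar v$ when $j=w$.

The fast equations are affine in the fast variables. Their eigenvalues are $-1$ and $-1\pm(4G_{ss}G_w'I_w)^{1/2}$, so they are stable for small $G'_w$. Put $q_s=1-4G_{ss}G_w'I_w$ for each special pair, and $q_j=1$ for all other indices. On the critical manifold,
$$v=G_{ss}z_s^2/q_s,\qquad y=2G'_wvz_w .$$
There $\dot z_j/z_j$ depends only on $I$. So the slow system is a torus extension of
$$\frac{\dot I_j}{I_j}=a_j+4\operatorname{Re}\frac{r_jG_{jj}}{q_j}\,I_j+8\sum_{l\ne j}\operatorname{Re}(r_jG_{jl})I_l+8\sum_{(s,w)}\mathbf 1_{j=w}\operatorname{Re}(r_wG_w')\frac{|G_{ss}|^2I_s^2}{|q_s|^2},\tag{18}$$
where $G_{sw}=0$ for special pairs.

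Choose the $r_j$ pairwise independent over $\mathbb R$. We can then solve
$$4r_jG_{jj}=b_{jj},\qquad 8\operatorname{Re}(r_jG_{jl})=b_{jl},\qquad 8\operatorname{Re}(r_lG_{jl})=b_{lj}\quad(j\ne l).$$
In particular $G_{ss}\ne0$. Put $G_w'=c_w/(8r_w|G_{ss}|^2)$.

Let each $|r_w|$ tend to infinity with fixed argument, keeping the other $r_j$ fixed and defining the $G$'s by these formulas. Then $G'_w\to0$ and $q_s\to1$, so (18) tends to (16) in $C^1$ on compact sets. Fix large values of $|r_w|$, and then a small $\delta$. The resulting mode system has $(H_k)$. By openness we may also assume that all $r_\alpha$ in (17) are nonzero.

### Step 3. A scalar equation

Choose a linear map $\alpha\mapsto\omega_\alpha$ from $\mathbb Z^d$ to $\mathbb Z$ that vanishes on no nonzero sum of at most three elements of $\mathcal M$. The $\omega_\alpha$, for $\alpha\in\mathcal M$, are distinct and nonzero. Moreover, $\omega_\beta+\omega_\gamma=\omega_\alpha$ holds exactly when $\beta+\gamma=\alpha$.

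Put $\Pi_\alpha=\prod_{\beta\ne\alpha}(\omega_\alpha-\omega_\beta)^4>0$. Every nonzero complex number has a cube root with positive real part. So we can choose $\zeta_\alpha$ with
$$\zeta_\alpha^3=(r_\alpha\Pi_\alpha)^{-1},\qquad\operatorname{Re}\zeta_\alpha>0,\qquad\zeta_{-\alpha}=\bar\zeta_\alpha .$$
With new small parameters $\eta,\delta>0$, define the real polynomial
$$P(s)=\eta^{-3}\prod_{\alpha\in\mathcal M}(s-i\omega_\alpha-\delta\lambda_\alpha)(s-i\omega_\alpha+\eta\zeta_\alpha)^3 .$$
At $\delta=0$ we have $P'(i\omega_\alpha)=1/r_\alpha+O(\eta)$. Fix $\eta$ so small that (17), with $r_\alpha$ replaced by $\tilde r_\alpha=1/P'(i\omega_\alpha)|_{\delta=0}$, still has $(H_k)$. Call this vector field $\widetilde W$.

Let $s_\alpha=i\omega_\alpha+\delta\lambda_\alpha$. Decompose the phase space of $P(D)u=u^2$ according to the simple roots $s_\alpha$ and the remaining roots. Partial fractions give
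$$\dot z_\alpha=s_\alpha z_\alpha+\frac{u^2}{P'(s_\alpha)},\qquad\dot{\mathbf w}=S\mathbf w+u^2\mathbf b,\qquad u=\sum_\alpha z_\alpha+\ell(\mathbf w),$$
where $\ell$ is linear and all coefficients are smooth in $\delta$. The eigenvalues $i\omega_\alpha-\eta\zeta_\alpha$ of $S$ have negative real parts and do not depend on $\delta$.

Replace $(z,\mathbf w)$ by $\delta(z,\mathbf w)$. The system becomes an $O(\delta)$ perturbation of a linear system for which $\mathbf w=0$ is normally attracting. Over any fixed ball it therefore has an attracting invariant graph $\mathbf w=O(\delta)$ [F]. On this graph,
$$\dot z_\alpha=i\omega_\alpha z_\alpha+\delta\Big(\lambda_\alpha z_\alpha+\tilde r_\alpha\sum_{\beta,\gamma}z_\beta z_\gamma\Big)+O(\delta^2)\quad\text{in }C^1 .$$
Pass to the variables $e^{-i\omega_\alpha t}z_\alpha$ and integrate over $[0,2\pi]$. To first order in $\delta$, only the quadratic terms with $\beta+\gamma=\alpha$ survive. The time-$2\pi$ map is thus
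$$\mathrm{id}+2\pi\delta\,\widetilde W+O(\delta^2)\quad\text{in }C^1 .$$
As $\delta\to0$, its $\lfloor1/(2\pi\delta)\rfloor$-th iterate converges in $C^1$, near the attracting set, to the time-one map of $\widetilde W$. By openness and extension, $P(D)u=u^2$ has $(H_k)$ for small $\delta$. This proves Theorem 2 with $n_k=4|\mathcal M|$. ∎
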